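\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Find}{\textnormal{\textsc{Find}}}

\title{A Short Recursive Rounding for Fair Max-Min Diversification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In \emph{Fair Max-Min Diversification}, $n$ points of a metric space are
  divided into $m$ groups. We must pick a prescribed number of points from each
  group, $k$ in all, so that the closest chosen pair is as far apart as
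  possible. Mestre, Trinh and Wirth (2026) proved, by rounding the ball LP,
  that the optimum can be estimated within a factor of~$4$ in polynomial time,
  and that an exactly fair $4$-approximation can be found in time
  $n^{O(1)}2^{O(k)}$.

  We give a short proof of their theorem. The rounding is a seven-line
  recursive procedure, whose correctness follows from one induction on the
  number of groups. The same proof improves the running time to
  $n^{O(1)}2^{m}$.
\end{abstract}

\section{Introduction}

Given a set of points in a metric space, \emph{Max-Min diversification} seeks
$k$ of them whose smallest pairwise distance is as large as possible. In the
\emph{fair} version, due to Moumoulidou et al.~\cite{MMM21}, every point belongs
to one of $m$ groups, and exactly $k_i$ of the chosen points must come from
group~$i$. The distance objective keeps near-duplicates out of a sample, while
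the quotas control how each category is represented in it.

Mestre, Trinh and Wirth~\cite{MTW26} recently showed that a linear relaxation of
the problem, the \emph{ball LP}, can be rounded to an exactly fair solution at
the loss of a factor of~$4$. This note gives a simpler and faster rounding with
the same guarantee. We first review the earlier algorithms, and then explain
where the simplification comes from.

\subsection{Related Work}

For a single group, a greedy algorithm achieves factor~$2$, which is optimal
unless $\mathrm{P}=\mathrm{NP}$~\cite{RRT94}. For $m$ groups and exact fairness,
Moumoulidou et al.~\cite{MMM21} obtained factor $3m-1$. Addanki et
al.~\cite{AMMM22} lowered this to $m+1$, and also introduced the ball LP.

The rounding of Mestre et al.~\cite{MTW26} adapts the proof of Haxell's theorem
on independent transversals~\cite{Haxell95,Haxell01}; see Graf and
Haxell~\cite{GH20} for an algorithmic treatment. It maintains a partial solution
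together with a sequence of centers, which are points waiting to be inserted.
Each move picks a candidate with the fewest blockers, and then extends the
sequence, swaps a point and truncates the sequence, or ends a phase. The
analysis carries three invariants through these cases, and bounds the number of
moves by showing that a signature decreases lexicographically.

Two other recent papers use local search. Mahabadi, Narayanan and
Sivashankar~\cite{MNS26} give a $6$-approximation in time
$n^{O(1)}2^{O(m2^m)}$. Ansari et al.~\cite{AABMZ26} give a $4$-approximation for
constant~$m$, which enumerates exchanges of up to $(2m+1)^m-1$ points. Both
analyses extract an improving exchange from an optimal solution. They therefore
do not bound the gap of the LP, and do not give a polynomial-time estimate when
$m$ is part of the input.

We borrow from all of these. Clearing the blockers of a point by searching in
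their groups is Haxell's strategy, and merging those groups into one is the step
used in inductive presentations of her theorem (see~\cite{Haxell11}). Using the
ball constraints to supply candidates is due to Mestre et al. Keeping points of
the same group at twice the target distance, so that a candidate has at most one
blocker per group, appears in both~\cite{AABMZ26} and~\cite{MNS26}.

\subsection{Our Results}

Section~\ref{sec:four} proves the main theorem of Mestre et
al.~\cite[Thm.~6]{MTW26}, with running time $n^{O(1)}2^m$ in place of
$n^{O(1)}2^{O(k)}$. Since $m\le k$, this contains their statement. It also
improves on the exact-quota running times of~\cite{AABMZ26,MNS26} for general~$m$.
The only outside fact we use is that linear programs can be solved in polynomial
time.

The simplification comes from a different rule for choosing candidates. Let $r$
be the target distance. Mestre et al.\ keep a new candidate away from the earlier
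centers. We keep it at distance at least $2r$ from \emph{the points already
selected in the groups being searched}. There are fewer such points than the
total quota of these groups, so the LP supplies a candidate at once. All blockers
of the candidate lie in other groups, so we can recurse on a larger set of
groups. Finally, every waiting candidate is within $r$ of one of its own
blockers, so the rule protects it automatically. A recursive call thus needs to
know nothing about the waiting candidates. The sequence of centers, its
invariants, the fewest-blockers rule and the signature all become unnecessary.

\section{Preliminaries}\label{sec:prelim}

The input consists of a metric space $(V,d)$ on $n$ points, a partition of $V$
into groups $X_1,\dots,X_m$, and integer quotas $1\le k_i\le|X_i|$ with sum
$k\ge2$. In particular, $m\le k\le n$. A set $S\subseteq V$ is \emph{exactly
fair} if $|S\cap X_i|=k_i$ for all~$i$. Its \emph{diversity} $\dv(S)$ is the
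smallest distance between two distinct points of~$S$, and $\ell^*$ is the largest
diversity of an exactly fair set.

Our notation follows~\cite{MTW26}. Let $\gr(v)$ be the index of the group of~$v$,
and let $\gr(Y)=\{\gr(y):y\in Y\}$. For $Q\subseteq\{1,\dots,m\}$, put
$X(Q)=\bigcup_{i\in Q}X_i$ and $k(Q)=\sum_{i\in Q}k_i$. Balls are open, that is,
$B(p,\rho)=\{v\in V:d(p,v)<\rho\}$. We write $d(p,A)=\min_{a\in A}d(p,a)$, with
$d(p,\varnothing)=\infty$.

\subsection{The ball LP}

\begin{definition}[\cite{AMMM22}]
For $\gamma>0$, let $\mathcal P_\gamma$ be the set of vectors $x\in[0,1]^V$ with
\[
  x(X_i)\ge k_i\quad\forall\,1\le i\le m\,,\qquad
  x\bigl(B(p,\gamma/2)\bigr)\le1\quad\forall\,p\in V\,,
\]
where $x(W)=\sum_{v\in W}x(v)$. The threshold $\gamma$ is \emph{feasible} if
$\mathcal P_\gamma\ne\varnothing$.
\end{definition}

The threshold $\ell^*$ is feasible. Indeed, two points in a ball of radius
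$\ell^*/2$ are less than $\ell^*$ apart, so the indicator vector of an optimal
solution lies in $\mathcal P_{\ell^*}$. The rounding uses the LP only through
the next lemma.

\begin{lemma}\label{lem:far}
Let $\gamma$ be feasible, let $Q\subseteq\{1,\dots,m\}$, and let $A\subseteq V$
satisfy $|A|<k(Q)$. Then some $z\in X(Q)$ has $d(z,A)\ge\gamma/2$.
\end{lemma}

\begin{proof}
For $x\in\mathcal P_\gamma$ we have
\[
  x\Bigl(\,\bigcup_{a\in A}B(a,\gamma/2)\Bigr)\le|A|<k(Q)\le x\bigl(X(Q)\bigr)\,,
\]
so these balls do not cover $X(Q)$.
\end{proof}

\section{4-approximation with exact fairness}\label{sec:four}

\begin{theorem}\label{thm:four}
For every instance of Fair Max-Min Diversification, a number $\gamma$ with
$\ell^*\le\gamma\le4\ell^*$ can be computed in polynomial time, and an exactly
fair set $S$ with $\dv(S)\ge\ell^*/4$ can be computed in time $n^{O(1)}2^m$.
\end{theorem}

Both claims follow from one rounding statement, which we prove in the
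subsections below.

\begin{lemma}\label{lem:round}
If $\gamma$ is feasible, then there is an exactly fair set $S$ with
$\dv(S)\ge\gamma/4$, and one can be found in time $O(2^mk^2n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Solve the ball LP at each of the at most $\binom n2$ distances between distinct
points, and let $\gamma$ be the largest feasible one. This takes polynomial time.
As $\ell^*$ is such a distance and is feasible, $\gamma\ge\ell^*$. The set $S$ of
Lemma~\ref{lem:round} then satisfies
$\ell^*\ge\dv(S)\ge\gamma/4\ge\ell^*/4$, which proves both claims.
\end{proof}

\subsection{Recursive augmentation}

Fix a feasible $\gamma$ and let $r=\gamma/4$.

\begin{definition}
A set is \emph{spread} if any two of its points are at distance at least~$r$,
and at least~$2r$ when they belong to the same group. A \emph{partial solution}
is a spread set $M$ with $|M\cap X_i|\le k_i$ for all~$i$. The group $X_i$ is
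\emph{deficient} if this inequality is strict.
\end{definition}

The \emph{blockers} of a point $z$ are the points of $M\cap B(z,r)$. A point
$p\notin M$ is \emph{free} if $M\cup\{p\}$ is spread. A \emph{swap} replaces a
point of $M$ by a free point of the same group. After a swap, $M$ is still a
partial solution, and it has the same number of points in each group as before.

Algorithm~\ref{alg:find} looks for a free point in $X(Q)$. It fixes one
candidate~$z$ and removes the blockers of $z$ one at a time, obtaining their
replacements recursively. It stops early if a recursive call happens to return a
point of~$X(Q)$. We call one iteration of its loop a \emph{round}.

\begin{algorithm}[ht]
\caption{$\Find(Q)$. The set $M$ is shared by all calls; the other variables are
local.}\label{alg:find}
\begin{algorithmic}[1]
\State $A\gets M\cap X(Q)$
\State choose $z\in X(Q)$ with $d(z,A)\ge2r$ \label{ln:choose}
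\While{the set $Y=M\cap B(z,r)$ is nonempty}
  \State $p\gets\Find\bigl(Q\cup\gr(Y)\bigr)$ \label{ln:call}
  \State \textbf{if} $p\in X(Q)$ \textbf{then return} $p$ \label{ln:early}
  \State in $M$, replace by $p$ the point of $Y$ that lies in the group of $p$
    \label{ln:swap}
\EndWhile
\State \Return $z$ \label{ln:last}
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}

\begin{lemma}\label{lem:find}
Suppose $M$ is a partial solution and $Q$ contains the index of a deficient
group. Let $A=M\cap X(Q)$. Then $\Find(Q)$ terminates, and:
\begin{description}
\item[(a)] it changes $M$ only by swaps outside $X(Q)$;
\item[(b)] it returns a point of $X(Q)$ that is free for the resulting set $M$;
\item[(c)] every point that it swaps in or returns is at distance at least $2r$
  from~$A$.
\end{description}
Moreover, $|Q\cup\gr(Y)|=|Q|+|Y|$ in every round, and $|Y|$ drops by one from
each round to the next.
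\end{lemma}

\begin{proof}
We use induction on $m-|Q|$. Since $|A|<k(Q)$, Lemma~\ref{lem:far} provides the
point $z$ in Line~\ref{ln:choose}.

Consider a round, and suppose that all earlier changes to $M$ obey (a) and~(c).
Then $M$ is a partial solution with the same deficient groups as at the start,
and $M\cap X(Q)=A$. No blocker of $z$ lies in $X(Q)$, because $d(z,A)\ge2r$. No
two blockers share a group, because they are less than $2r$ apart. Hence
$Q'=Q\cup\gr(Y)$ has $|Q|+|Y|>|Q|$ elements. In particular, no round occurs when
$|Q|=m$, and the induction hypothesis applies to the call $\Find(Q')$ in
Line~\ref{ln:call}.

That call swaps only outside $X(Q')$. As $A\cup Y\subseteq M\cap X(Q')$, it
leaves $A\cup Y$ in place, and every point $v$ that it swaps in or returns has
$d(v,A\cup Y)\ge2r$. So its swaps obey (a) and~(c) for $Q$ as well. Furthermore,
taking any $y\in Y$, each such point satisfies
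\begin{equation}\label{eq:protect}
  d(v,z)\ge d(v,y)-d(y,z)>2r-r=r\,.
\end{equation}
The blockers of $z$ after the call are therefore still the points of~$Y$.

The returned point $p$ is free and lies in $X(Q')$. If $p\in X(Q)$, then
Line~\ref{ln:early} returns a point satisfying (b) and~(c). Otherwise
$\gr(p)\in\gr(Y)$, and Line~\ref{ln:swap} is a swap obeying (a) and~(c). It
removes one blocker of~$z$ and, by~\eqref{eq:protect}, adds none.

The loop thus ends. If Line~\ref{ln:last} is reached, then $d(z,M)\ge r$. Also
$d(z,A)\ge2r$, and $A$ contains all the points of $M$ in the group of~$z$. So $z$
is free, and it satisfies (b) and~(c).
\end{proof}

\subsection{Complexity}

\begin{lemma}\label{lem:count}
In the setting of Lemma~\ref{lem:find}, $\Find(Q)$ makes at most $2^{m-|Q|}$
calls in total, counting itself.
\end{lemma}

\begin{proof}
Let $g=m-|Q|$. By Lemma~\ref{lem:find}, the rounds call $\Find$ on sets of size
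$|Q|+b$, for distinct values $b\in\{1,\dots,g\}$. By induction on~$g$, the total
is at most $1+\sum_{b=1}^{g}2^{g-b}=2^g$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

\begin{proof}
Begin with the empty partial solution. While some group $X_i$ is deficient, run
$\Find(\{i\})$ and add the point it returns to~$M$. By Lemma~\ref{lem:find}, the
call preserves the number of points in every group and returns a free point
of~$X_i$. So $M$ remains a partial solution and grows by one. After $k$ steps,
$M$ is exactly fair and spread, whence $\dv(M)\ge r=\gamma/4$.

By Lemma~\ref{lem:count}, there are at most $k\,2^{m-1}$ calls altogether. Each
spends $O(kn)$ time choosing~$z$. Apart from its recursive call, a round takes
$O(k)$ time, which we charge to that call. The total is $O(2^mk^2n)$.
\end{proof}

\section{Concluding remarks}

Algorithm~\ref{alg:find} never reads an LP solution, so the LP is needed only for
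the estimate in Theorem~\ref{thm:four}. To find the set~$S$, one can instead run
the rounding with $\gamma$ equal to each pairwise distance, abandon a run if
Line~\ref{ln:choose} finds no point, and keep the best output. The run with
$\gamma=\ell^*$ always completes. For the same reason, the proof establishes a
Hall-type statement: if no union of groups $X(Q)$ can be covered by fewer than
$k(Q)$ open balls of radius~$2r$, then some exactly fair set has diversity at
least~$r$.

The constant in Lemma~\ref{lem:round} cannot be improved, as Mestre et
al.~\cite[Lemma~8]{MTW26} exhibit an instance with $\ell^*=1$ on which $\gamma=4$
is feasible. Our algorithm runs in polynomial time when $m=O(\log n)$, whatever
the quotas. It does not settle their question of whether a constant factor with
exact fairness is achievable in polynomial time for arbitrary~$m$.

\end{document}
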